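\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1in]{geometry}

\newtheorem*{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\lm}{lm}

\begin{document}

\title[Multiplicative Polynomial Laws: an Elementary Proof]
{An Elementary Proof that Homogeneous Multiplicative Polynomial Laws are Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.\,Vaccarino proved that a homogeneous multiplicative polynomial law of degree $n$, from a free ring to a commutative ring, factors uniquely through the determinant of generic $n\times n$ matrices. We give a direct proof, over the integers, by Gaussian elimination and a comparison of leading monomials. Neither the theorems of S.\,Donkin and A.\,Zubkov nor any other result of invariant theory is assumed.
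\end{abstract}

\maketitle

\section*{Introduction}

The determinant of an $n$-dimensional representation of a ring is multiplicative and homogeneous of degree $n$. A theorem of Vaccarino \cite{V1} says that all its identities follow from these two properties. Our aim is a short proof of this theorem from first principles.

We begin with the objects involved. For a set $S$, write $F_S:=\ZZ\langle x_s\rangle_{s\in S}$ for the free ring. Let $X_s=(x^s_{ab})$ be generic $n\times n$ matrices, and let $j_n:F_S\to M_n(\ZZ[x^s_{ab}])$ send $x_s$ to $X_s$. The group $G=GL_n(\ZZ)$ conjugates the $X_s$ simultaneously, and we put $C_S(n):=\ZZ[x^s_{ab}]^G$. If $w$ runs over finitely many words and the $u_w$ are indeterminates, the coefficients of $\det(\sum u_w\,j_n(w))$ are invariant. Thus $\delta:=\det\circ j_n$ is a polynomial law from $F_S$ to $C_S(n)$ (see 1.1).

\begin{mainthm}[Vaccarino]
For every commutative ring $B$ and every multiplicative polynomial law $p:F_S\to B$, homogeneous of degree $n$, exactly one ring homomorphism $\phi:C_S(n)\to B$ makes
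\[
\begin{CD}
F_S @>p>> B\\
@Vj_nVV @AA\phi A\\
j_n(F_S) @>\det>> C_S(n)
\end{CD}
\]
a commutative diagram of polynomial laws.
\end{mainthm}

Any ring $R$ is the image of some $F_S$ under a homomorphism $\pi$. Hence a law $p:R\to B$ of the same kind satisfies $p\circ\pi=\phi\circ\det\circ j_n$ for a unique $\phi$.

\medskip
The earlier proofs known to me \cite{V1,V2,DP,P} rest on two deep results, Donkin's generators of $C_S(n)$ \cite{Don} and Zubkov's relations among them \cite{Zu}. They compare this presentation with one of the abelianized divided power $\Gamma_n(F_S)^{ab}$. The two results were obtained from the modular representation theory of $GL_n$, and a self-contained account of them is the subject of the book \cite{DP} by C.\,De Concini and C.\,Procesi. G.\,Chenevier \cite{C} singles out the Theorem as one of the two places where his treatment of determinants is not self-contained.

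The proof below needs no representation theory, no straightening law, no divided powers and no presentation of $C_S(n)$. It is built on the polynomial
\[
D=\det(T_0\otimes X_0+T_1\otimes X_1+\dots+T_m\otimes X_m),
\]
where the $T_s$ are generic matrices of an auxiliary size $N$. Gaussian elimination allows us to evaluate $p$ on the matrix $T_0+\sum T_sx_s$, and the result is a semi-invariant of the $T_s$. Every such semi-invariant is obtained by applying an additive map to the coefficients of $D$, which are polynomials in the $X_s$. This additive map gives $\phi$. The same fact, with $T$ and $X$ exchanged, shows that $\phi$ is then defined on all the invariants.

Several ingredients have earlier sources, although all are proved here. Over a field, that the coefficients of $D$ span the semi-invariants is due to H.\,Derksen and J.\,Weyman \cite{DW}, to M.\,Domokos and Zubkov \cite{DZ} and, in characteristic zero, to A.\,Schofield and M.\,Van den Bergh \cite{SV}. Reading $D$ in both sets of variables is the idea behind the reciprocity of \cite{DW}. The work closest to \S2 is that of L.\,Heuberger and E.\,Kalashnikov \cite{HK} (see also \cite{K}), who found the leading monomials of these semi-invariants over $\CC$, for the same monomial order. We need an integral form of their result, with leading coefficients $\pm1$. The order-reversing matching that provides it is modelled on A.\,Zelevinsky's pictures \cite{Ze}. The product of pivots in \S1 is J.\,Dieudonn\'e's determinant \cite{Di}, and the matrix used for Proposition \ref{ext}(3) is G.\,Higman's linearization \cite{H}. The passage from semi-invariants to invariants by $X_0=1$ appears in \cite{Dom}. I have not found elsewhere the deduction of the Theorem from a spanning result, with no knowledge of relations.

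\medskip
In \S1 we extend a multiplicative law to matrices. In \S2 we prove the spanning result. In \S3 we put the two together.

\setcounter{section}{-1}
\section{Conventions and Notations}

Rings and their homomorphisms are unital, and tensor products of modules are over $\ZZ$. An additive map is applied to a polynomial coefficient by coefficient. We take $n\ge1$, the case $n=0$ being trivial.

The rings $F_S$ and $C_S(n)$ are the directed unions of those attached to the finite subsets of $S$. By uniqueness, the homomorphisms $\phi$ for these subsets glue. So we assume $S=\{1,\dots,m\}$ and write $F:=F_S$, $C:=C_S(n)$.

For $N\ge1$ we let $T_s=(t^s_{ij})$, $0\le s\le m$, be generic $N\times N$ matrices, and $B[t]$ the polynomial ring in their entries.

Pairs and triples of integers are ordered lexicographically. Monomials in $t$ are compared at the first triple $(s,i,j)$ where their exponents differ, and the larger exponent gives the larger monomial. We write $\lm(g)$ for the leading (largest) monomial of $g\neq0$. The leading term of a minor of $T_0$ is its diagonal term, so minors are not zero divisors in $B[t]$.

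\section{Polynomial Laws and Gaussian Elimination}

\subsection{}
We recall N.\,Roby's definition \cite{R} in the case we need.

\begin{defn}
A \emph{polynomial law} $p:F\to B$ is a family of maps $p_L:L\otimes F\to L\otimes B$, natural in the commutative ring $L$. It is \emph{homogeneous of degree $n$} if $p_L(cf)=c^np_L(f)$ for $c\in L$. It is \emph{multiplicative} if every $p_L$ preserves products and $1$.
\end{defn}

From now on a \emph{law} is a polynomial law with both properties and with $B$ commutative. We omit the subscript $L$. For $d\ge0$ put
\[
f_d:=\sum_{|w|\le d}u_w\,w\ \in\ \ZZ[u]\otimes F,
\]
the sum being over the words of length at most $d$, the empty word included. Each element of each $L\otimes F$ is a specialization of some $f_d$. So $p$ is determined by the coefficients of the polynomials $p(f_d)\in B[u]$.

If these coefficients lie in a subring $B'$, the same polynomials define a law $F\to B'$. Indeed, the required identities need only be checked when $L$ is a polynomial ring over $\ZZ$, and then $L\otimes B'\subset L\otimes B$.

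\subsection{}
Let $R$ be any ring, and let $q$ be a map from $R$ to a commutative ring that preserves products and $1$. For $Z\in M_N(R)$, denote by $Z_k$ the upper left $k\times k$ block. Call $Z$ \emph{regular} if $Z_1,\dots,Z_{N-1}$ are invertible. Gaussian elimination then gives
\begin{equation}\label{ldu}
Z=U\diag(\pi_1,\dots,\pi_N)\,V,
\end{equation}
with $U$ lower and $V$ upper unitriangular. The \emph{pivots} $\pi_k$ depend only on $Z$, since $\pi_k$ is the Schur complement of $Z_{k-1}$ in $Z_k$. We put
\[
\hat q(Z):=q(\pi_1)\cdots q(\pi_N).
\]

\begin{lem}\label{piv}
Let $Z$ be regular.
\begin{enumerate}
\item $\hat q(Z)$ is unchanged if $Z$ is multiplied by a lower unitriangular matrix on the left, or by an upper unitriangular matrix on the right.
\item Multiplying a row or a column of $Z$ by a central unit $c$ multiplies $\hat q(Z)$ by $q(c)$.
\item If the exchange of rows $i$ and $i+1$ gives a regular matrix $Z'$, then $\hat q(Z')=q(-1)\hat q(Z)$.
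\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{ldu}, in the first case the pivots do not change, and in the second one pivot is multiplied by $c$. In the third case only $\pi_i$ and $\pi_{i+1}$ can change. They are the pivots of the Schur complement $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $Z_{i-1}$ in $Z_{i+1}$, whose two rows are exchanged. For $Z$ they are $a$ and $d-ca^{-1}b$. For $Z'$ they are $c$ and
\[
b-ac^{-1}d=-ac^{-1}(d-ca^{-1}b).
\]
Now apply $q$.
\end{proof}

\subsection{}
We use this to give a meaning to the value of a law on $T_0+\sum T_sx_s$.

\begin{defn}
A polynomial $g\in B[t]$ is a \emph{semi-invariant of weight $n$} if:
\begin{itemize}
\item for each $i$ it is homogeneous of degree $n$ in the $i$-th rows of $T_0,\dots,T_m$ taken together, and likewise in the $i$-th columns;
\item $g(UT_0V,\dots,UT_mV)=g(T_0,\dots,T_m)$, where $U$ is the generic lower and $V$ the generic upper unitriangular matrix.
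\end{itemize}
\end{defn}

\begin{prop}\label{ext}
To each law $p:F\to B$ and each $N\ge1$ one can attach a polynomial $p^{[N]}\in B[t]$, compatibly with ring homomorphisms $B\to B'$, so that the following hold.
\begin{enumerate}
\item $p^{[N]}$ is a semi-invariant of weight $n$.
\item $\delta^{[N]}=\det(T_0\otimes1+T_1\otimes X_1+\dots+T_m\otimes X_m)$.
\item For each $d$ there are an $N$ and a substitution $\ZZ[t]\to\ZZ[u]$ which, for every law $p$, takes $p^{[N]}$ to $p(f_d)$.
\end{enumerate}
\end{prop}

\begin{proof}
For a commutative ring $L$, the inverse limit of the maps $p_{L[\eps]/(\eps^k)}$ is a multiplicative map
\[
q:(L\otimes F)[[\eps]]\longrightarrow(L\otimes B)[[\eps]].
\]
It extends $p_{L[\eps]}$, and $q(c)=c^n$ for $c\in L$. Give the $T_s$ values in $M_N(L)$ such that the upper left minors of $T_0$ of order less than $N$ are units. Then
\[
Z:=T_0+\eps(T_1x_1+\dots+T_mx_m)
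\]
is regular, because it is so modulo $\eps$. The series $\hat q(Z)$ is natural in $L$ and in $B$. It is therefore a specialization of the one for generic matrices, which we write as
\[
\hat q(Z)=\sum_{k\ge0}P_k\,\eps^k,\qquad P_k\in B[t][1/\Delta].
\]
Here $\Delta$ is the product of the upper left minors of $T_0$ of order less than $N$.

We claim that $P_k\in B[t]$. Invert all the minors of $T_0$. Every permutation of the rows of $Z$ is now regular, so by Lemma \ref{piv}(3) reversing the order of the rows changes $\hat q(Z)$ at most by a sign. Hence also $P_k\in B[t][1/\Delta']$, where $\Delta'$ is the product of the \emph{lower} left minors of $T_0$ of order less than $N$. Write
\[
P_k=g/\Delta^r=g'/\Delta'^{\,r},\qquad\text{so that}\qquad g\,\Delta'^{\,r}=g'\Delta^r\quad\text{in }B[t].
\]
Both $\Delta$ and $\Delta'$ have leading coefficient $1$. The monomial $\lm(\Delta)$ involves only diagonal entries of $T_0$, and $\lm(\Delta')$ involves none. So, if $g\ne0$, then $\lm(\Delta^r)$ divides $\lm(g)$. Subtracting from $P_k$ a suitable term of $B[t]$ then cancels the leading term of $g$. The claim follows by induction on $\lm(g)$.

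By parts (1) and (2) of Lemma \ref{piv}, each $P_k$ is a semi-invariant of weight $n$. In particular it is homogeneous of degree $nN$. Multiplying $T_1,\dots,T_m$ by a scalar has the same effect as multiplying $\eps$ by it, so $P_k$ is homogeneous of degree $k$ in $T_1,\dots,T_m$. Thus $P_k=0$ for $k>nN$. We define $p^{[N]}:=\sum_kP_k$, and part (1) holds.

For part (2), apply $j_n$ to the entries of \eqref{ldu} and take determinants of matrices of size $Nn$. This gives $\det(T_0\otimes1+\eps\sum_{s\ge1}T_s\otimes X_s)=\prod_k\det j_n(\pi_k)=\hat q(Z)$. Then put $\eps=1$.

For part (3), take $L=\ZZ[u]$. Index rows and columns by the words of length at most $d$, longer words first, so that the empty word is last. Choose the values of the $T_s$ so that $Z$ is as follows. The row of a word $w=x_sw'$ has $1$ in column $w$, $-\eps x_s$ in column $w'$, and zeros elsewhere. The last row is $(u_w)_w$. The block $Z_{N-1}$ is upper unitriangular, so this choice is allowed and $\pi_1=\dots=\pi_{N-1}=1$. The column $(\eps^{|w|}w)_w$ ends with $1$, and $Z$ sends it to $(0,\dots,0,\sum u_w\eps^{|w|}w)$. Hence $\pi_N=\sum u_w\eps^{|w|}w$ and $\hat q(Z)=p(\sum u_w\eps^{|w|}w)$. Again put $\eps=1$.
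\end{proof}

\section{Determinants and Semi-invariants of Matrices}

\subsection{}
We first see what invariance under one row operation says about a leading monomial. The inequalities below are the familiar conditions for a tableau to be semistandard.

\begin{lem}\label{two}
Let $0\ne g\in B[y_1,\dots,y_M,z_1,\dots,z_M]$ satisfy $g(y,z+\tau y)=g(y,z)$, with $\tau$ an indeterminate. Let $y^\alpha z^\beta$ be its leading monomial for a lexicographic order in which $y_1>\dots>y_M$ and $y_k>z_k$ for all $k$. Then
\[
\beta_1+\dots+\beta_k\le\alpha_1+\dots+\alpha_{k-1}\qquad(1\le k\le M).
\]
\end{lem}

\begin{proof}
The substitution preserves the degree in each pair $(y_k,z_k)$. So we may assume that $g$ is homogeneous of degree $\alpha_k+\beta_k$ in this pair. Then $z^\beta$ is the lexicographically \emph{smallest} monomial of $h_1:=g(1,\dots,1,z)$. We can therefore define nonzero polynomials $h_k,r_k\in B[z_k,\dots,z_M]$ by
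\[
h_k=z_k^{\beta_k}\,r_k,\qquad h_{k+1}=r_k|_{z_k=0},
\]
and $r_k$ has degree at most $\alpha_k$ in $z_k$.

Write $z+\tau$ for the result of adding $\tau$ to every $z_l$, and let $\nu_k$ be the degree of $h_k(z+\tau)$ in $\tau$. By hypothesis $\nu_1=0$. The polynomial $r_k(z+\tau)$ has degree $\nu_k-\beta_k$ in $\tau$, so $\beta_k\le\nu_k$. Putting $z_k=-\tau$ in it gives $h_{k+1}(z+\tau)$, so $\nu_{k+1}\le\nu_k-\beta_k+\alpha_k$. Hence $\beta_k\le\nu_k\le\sum_{l<k}(\alpha_l-\beta_l)$.
\end{proof}

\subsection{}
Let $X_0$ be one more generic $n\times n$ matrix, and write
\[
D:=\det\Big(\sum_{s=0}^mT_s\otimes X_s\Big)=\sum_\xi D_\xi\,\xi,\qquad D_\xi\in\ZZ[t],
\]
where $\xi$ runs over the monomials in the entries of $X_0,\dots,X_m$. For any $U$ and $V$, replacing each $T_s$ by $UT_sV$ multiplies $D$ by $(\det U\det V)^n$. So the $D_\xi$ are semi-invariants of weight $n$.

\begin{prop}\label{span}
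For every commutative ring $B$, every semi-invariant $g\in B[t]$ of weight $n$ is a $B$-linear combination of the $D_\xi$.
\end{prop}

\begin{proof}
Let $g\neq0$ and $\lm(g)=t^\alpha$. It is enough to find a $D_\xi$ with leading term $\pm t^\alpha$. We can then subtract a multiple of it from $g$ and conclude by induction on $\lm(g)$.

\smallskip
\emph{Inequalities for $\alpha$.} Put
\[
\lambda^s_{ij}:=\sum_{(r,k)<(s,j)}\alpha^r_{ik},\qquad
\mu^s_{ij}:=\sum_{(r,k)<(s,i)}\alpha^r_{kj},
\]
where $0\le r\le m$ and $1\le k\le N$. These are the sums of the exponents that precede $(s,i,j)$ in row $i$ and in column $j$, respectively. We allow $j>N$ in $\lambda$ and $i>N$ in $\mu$. Clearly $\lambda^s_{ij}$ is nondecreasing in $j$, and $\mu^s_{ij}$ is nondecreasing in $i$.

Let $y$ and $z$ list the variables of the $i$-th and of the $(i+1)$-th rows, in the order of $(s,j)$. Write $t^\alpha$ as a monomial in $y,z$ times a monomial in the other variables, and apply Lemma \ref{two} to the coefficient of the latter monomial in $g$. Do the same for two adjacent columns. We obtain
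\begin{equation}\label{diag}
\lambda^s_{i+1,j+1}\le\lambda^s_{ij}\quad(i<N),\qquad
\mu^s_{i+1,j+1}\le\mu^s_{ij}\quad(j<N).
\end{equation}
(For $j>N$ the first inequality follows from the case $j=N$, and similarly for the second.)

\smallskip
\emph{Choice of $\xi$.} For $e=(s,i,j)$ we abbreviate $t^s_{ij},\alpha^s_{ij},\lambda^s_{ij},\mu^s_{ij}$ to $t_e,\alpha_e,\lambda_e,\mu_e$. The matrix $\sum T_s\otimes X_s$ has the entry $\sum_st^s_{ij}x^s_{ab}$ in row $(i,a)$ and column $(j,b)$. A term of the complete expansion of $D$ is thus a family of sets $Q_e\subset\{1,\dots,n\}^2$ that uses each row and each column exactly once. Here $(a,b)\in Q_{(s,i,j)}$ uses row $(i,a)$ and column $(j,b)$, and contributes the factor $t^s_{ij}x^s_{ab}$. The term has coefficient $\pm1$, and the exponent of $t_e$ in it is $\#Q_e$.

Consider the antidiagonals
\[
K_e:=\{(\lambda_e+k,\ \mu_e+\alpha_e+1-k)\ :\ 1\le k\le\alpha_e\}.
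\]
As $g$ has weight $n$, the intervals $(\lambda_e,\lambda_e+\alpha_e]$ with $i$ fixed partition $\{1,\dots,n\}$. So do the intervals $(\mu_e,\mu_e+\alpha_e]$ with $j$ fixed. Hence $(K_e)$ is a term of $D$. It equals $\pm t^\alpha\xi$, and this defines $\xi$.

\smallskip
\emph{The other terms are smaller.} Let $(Q_e)$ be a different term with the same $\xi$, and let $e=(s,i,j)$ be the first triple with $Q_e\ne K_e$. We must show that $\#Q_e<\alpha_e$.

Take $(a,b)\in Q_e$. The rows $(i,1),\dots,(i,\lambda_e)$ and the columns $(j,1),\dots,(j,\mu_e)$ are used by earlier triples, so
\[
a>\lambda_e,\qquad b>\mu_e.
\]
The two terms agree before $e$ and have the same $\xi$. Hence $(a,b)\in K_{e'}$ for some $e'=(s,i+h,j+k)\ge e$; in particular $h\ge0$. We now use \eqref{diag}. If $k<h$, then
\[
a\le\lambda^s_{i+h,j+k+1}\le\lambda^s_{i+h,j+h}\le\lambda_e,
\]
which is false. If $k>h$, then
\[
b\le\mu^s_{i+h+1,j+k}\le\mu^s_{i+k,j+k}\le\mu_e,
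\]
which is also false. So $k=h$, and
\[
a+b-1=\lambda^s_{i+h,j+h+1}+\mu^s_{i+h,j+h}\le\lambda^s_{i,j+1}+\mu^s_{ij}=\lambda_e+\alpha_e+\mu_e.
\]

Thus the pairs $(a',b')=(a-\lambda_e,\,b-\mu_e)$, for $(a,b)\in Q_e$, consist of positive integers with $a'+b'\le\alpha_e+1$. The $a'$ are distinct and so are the $b'$, since no row or column is used twice. With $r=\#Q_e$ we get
\[
r(r+1)\le\sum(a'+b')\le r(\alpha_e+1).
\]
If $r\ge\alpha_e$, this forces $r=\alpha_e$ and equality throughout. Then the $a'$ are $1,\dots,\alpha_e$ and $b'=\alpha_e+1-a'$, which means $Q_e=K_e$. This contradiction shows that $r<\alpha_e$.
\end{proof}

\section{Proof of the Main Result}

Let $E_d\subset C$ be the additive group spanned by the coefficients of $\delta(f_d)$. These groups increase with $d$, and $E_0=\ZZ$. Let $E$ be their union. If $f'_d$ is a copy of $f_d$ in new indeterminates $u'$, then
\begin{equation}\label{mult}
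\delta(f_d)\,\delta(f'_d)=\delta(f_df'_d),
\end{equation}
and $f_df'_d$ is a specialization of $f_{2d}$. Comparing coefficients gives $E_dE_d\subset E_{2d}$. So $E$ is a subring of $C$ and, by 1.1, $\delta$ is a law with values in $E$. We prove the Theorem with $E$ in place of $C$, and then show that $E=C$.

Let $H_N$ be the additive group spanned by the coefficients of $D$ as a polynomial in $t$. Its elements are polynomials $h(X_0,\dots,X_m)$, and we write $\bar h:=h(1,X_1,\dots,X_m)$. Like $D$ itself, they satisfy
\[
h(X_0,\dots,X_m)=\det(X_0)^N\,\bar h(X_0^{-1}X_1,\dots,X_0^{-1}X_m).
\]
So $h\mapsto\bar h$ is injective on $H_N$. By Proposition \ref{ext}(2) its image $\bar H_N$ is spanned by the coefficients of $\delta^{[N]}$. Since $\delta$ has values in $E$, we have $\delta^{[N]}\in E[t]$, that is, $\bar H_N\subset E$.

\subsection{}
Let $p:F\to B$ be a law. By Propositions \ref{ext}(1) and \ref{span}, $p^{[N]}=\sum b_\xi D_\xi$ with $b_\xi\in B$. In other words, the additive map $\xi\mapsto b_\xi$ takes $D$ to $p^{[N]}$. Restricting it to $H_N\cong\bar H_N$, we obtain an additive map
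\[
\ell_N:\bar H_N\to B\qquad\text{with}\qquad\ell_N(\delta^{[N]})=p^{[N]}.
\]
Given $d$, choose $N$ and substitute for $t$ as in Proposition \ref{ext}(3). We find that $E_d\subset\bar H_N$ and
\[
\ell_N(\delta(f_d))=p(f_d).
\]
This equation determines the restriction of $\ell_N$ to $E_d$, and it specializes to the same equation for every smaller $d$. So these restrictions glue to an additive map $\phi:E\to B$ with $\phi\circ\delta=p$, and there is no other such map.

We have $\phi(1)=p(1)=1$. By \eqref{mult},
\[
\phi\big(\delta(f_d)\,\delta(f'_d)\big)=p(f_df'_d)=p(f_d)\,p(f'_d)=\phi(\delta(f_d))\,\phi(\delta(f'_d)).
\]
Comparing coefficients in $u$ and $u'$ shows that $\phi$ is a ring homomorphism.

\subsection{}
The ring $C$ is graded, so it remains to show that every $c\in C$, homogeneous of degree $N\ge1$, lies in $E$. Conjugation by an elementary matrix $1+\tau e_{ab}$, $a\ne b$, fixes $c$ for all integers $\tau$, hence for all complex $\tau$. These matrices and the scalars generate $GL_n(\CC)$, which therefore fixes $c$. It follows that the polynomial with integer coefficients
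\[
h:=c\big(\adj(X_0)X_1,\dots,\adj(X_0)X_m\big)=\det(X_0)^N\,c(X_0^{-1}X_1,\dots,X_0^{-1}X_m)
\]
is multiplied by $(\det U\det V)^N$ when each $X_s$ is replaced by $UX_sV$. So $h$ is a semi-invariant of weight $N$ of $X_0,\dots,X_m$.

Now $D=\det(\sum X_s\otimes T_s)$ as well. Proposition \ref{span}, with $B=\ZZ$ and with the roles of $(T,N)$ and $(X,n)$ exchanged, gives $h\in H_N$. Hence $c=\bar h\in\bar H_N\subset E$. The Theorem is proved. \qed

\begin{rem}
Amitsur's formula \cite{A} writes the coefficients of $\delta(f_d)$ as integer polynomials in the coefficients of the characteristic polynomials of the matrices $j_n(w)$. With it, the equality $E=C$ gives Donkin's theorem over $\ZZ$ in its usual form. That theorem is thus a consequence of the argument.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A} S.\,A. Amitsur, \emph{On the characteristic polynomial of a sum of matrices}, Linear and Multilinear Algebra \textbf{8} (1980), 177--182.

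\bibitem{C} G. Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, arXiv:0809.0415.

\bibitem{DP} C. De Concini and C. Procesi, \emph{The Invariant Theory of Matrices}, University Lecture Series 69, Amer. Math. Soc., 2017.

\bibitem{DW} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. \textbf{13} (2000), 467--479.

\bibitem{Di} J. Dieudonn\'e, \emph{Les d\'eterminants sur un corps non commutatif}, Bull. Soc. Math. France \textbf{71} (1943), 27--45.

\bibitem{Dom} M. Domokos, \emph{Relative invariants of $3\times3$ matrix triples}, Linear and Multilinear Algebra \textbf{47} (2000), 175--190.

\bibitem{DZ} M. Domokos and A.\,N. Zubkov, \emph{Semi-invariants of quivers as determinants}, Transform. Groups \textbf{6} (2001), 9--24.

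\bibitem{Don} S. Donkin, \emph{Invariants of several matrices}, Invent. Math. \textbf{110} (1992), 389--401.

\bibitem{HK} L. Heuberger and E. Kalashnikov, \emph{Quiver semi-invariants and SAGBI bases}, arXiv:2312.17224.

\bibitem{H} G. Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) \textbf{46} (1940), 231--248.

\bibitem{K} E. Kalashnikov, \emph{A toric degeneration of Kronecker moduli spaces}, arXiv:2410.19961.

\bibitem{P} C. Procesi, \emph{Norms and Cayley Hamilton algebras}, arXiv:2011.04909.

\bibitem{R} N. Roby, \emph{Lois polyn\^omes et lois formelles en th\'eorie des modules}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{80} (1963), 213--348.

\bibitem{SV} A. Schofield and M. Van den Bergh, \emph{Semi-invariants of quivers for arbitrary dimension vectors}, Indag. Math. \textbf{12} (2001), 125--138.

\bibitem{V1} F. Vaccarino, \emph{Homogeneous multiplicative polynomial laws are determinants}, arXiv:math/0406203.

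\bibitem{V2} F. Vaccarino, \emph{Generalized symmetric functions and invariants of matrices}, Math. Z. \textbf{260} (2008), 509--526; see also arXiv:math/0406204.

\bibitem{Ze} A.\,V. Zelevinsky, \emph{A generalization of the Littlewood--Richardson rule and the Robinson--Schensted--Knuth correspondence}, J. Algebra \textbf{69} (1981), 82--94.

\bibitem{Zu} A.\,N. Zubkov, \emph{On a generalization of the Razmyslov--Procesi theorem}, Algebra and Logic \textbf{35} (1996), 241--254.

\end{thebibliography}

\end{document}
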